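\documentclass[a4paper,USenglish,cleveref,numberwithinsect]{lipics-v2021}
\nolinenumbers
\hideLIPIcs

\title{Planarization by Vertex Splitting: A Kernel of Polynomial Size}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Parameterized complexity and exact algorithms}
\keywords{kernelization, splitting number, planar graphs}

\newtheorem{reduction}{Reduction Rule}
\newtheorem*{thmstar}{Theorem}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\spn}{\mathsf{sp}}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\SN}{\textsc{Splitting Number}}

\begin{document}
\maketitle

\begin{abstract}
A vertex split replaces a vertex by two copies and distributes its edges between them. The \SN{} problem asks whether a given graph can be made planar by at most $k$ vertex splits. It is NP-complete and can be solved in time $2^{k^{\Oh(1)}}n^2$, which only yields a kernel of exponential size.

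We prove that \SN{} has a deterministic polynomial kernel. We describe an optimal solution by a network of cuts in the radial graph of an auxiliary surface embedding, and we find polynomially many edges that contain such a network. A central ingredient is a polynomial bound on the number of nodes of a planar graph from which three short, linearly diverging paths lead to three given nodes.
\end{abstract}

\section{Introduction}

\subparagraph*{Background and Motivation}
A kernelization for a parameterized problem is a polynomial-time algorithm that turns an instance with parameter $k$ into an equivalent one whose size and parameter are bounded by a function of $k$. Every fixed-parameter tractable problem has one. The question is whether the bound can be polynomial.

For measures of nonplanarity, the answer is delicate. \textsc{Crossing Number} has no polynomial kernel unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$~\cite{HD16}. For planarization by vertex deletion, Jansen and W\l{}odarczyk~\cite{JW22} gave a polynomial kernel that preserves the optimum up to a constant factor.

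We consider a third classical measure. A \emph{vertex split} replaces a vertex by two non-adjacent copies and hands each incident edge to one of them. The \emph{splitting number} $\spn(G)$ is the least number of splits that make $G$ planar. It was determined for complete and complete bipartite graphs in the 1980s~\cite{HJR85,JR84}. Splitting is used in graph drawing because it removes crossings without discarding any edge~\cite{EM95}. The \SN{} problem asks, given $G$ and $k$, whether $\spn(G)\le k$.

Faria, de Figueiredo, and Mendon\c{c}a~\cite{FFM01} proved the problem NP-complete. N\"ollenburg et al.~\cite{NSTVWW22} showed that it is non-uniformly fixed-parameter tractable. Colin de Verdi\`ere and Hlin\v{e}n\'y~\cite{CH25} gave an algorithm with running time $2^{k^{\Oh(1)}}n^2$. To our knowledge, the kernel of size $2^{k^{\Oh(1)}}$ that follows from their algorithm is the best known. Polynomial kernels have been found for much more restrictive targets, such as graphs of pathwidth one~\cite{BPR23} and two-layer drawings~\cite{FGMN26}.

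\subparagraph*{Results}
We settle the existence of a polynomial kernel.

\begin{theorem}\label{thm:main}
There is a deterministic polynomial-time algorithm that, given an instance $(G,k)$ of \SN{}, outputs an equivalent instance whose size and parameter are $k^{\Oh(1)}$.
\end{theorem}

The input graph is arbitrary, and no drawing has to be supplied. The exponent is a large absolute constant that we do not compute. One reduction rule uses a fixed finite table whose existence follows from the theory of graph minors.

\subparagraph*{Techniques}
We first embed $G$ in a surface of genus $k^{\Oh(1)}$ and reduce it until the surface can be cut open into a disc of perimeter $k^{\Oh(1)}$. This stage adapts known ideas. We replace parts with a small boundary as in protrusion replacement~\cite{BFLPST16}, and we delete an irrelevant edge among many nested cycles as in the diameter reduction of~\cite{JW22}.

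Inside the disc we view a solution as a network in the radial graph, as was done for vertex deletion problems in~\cite{JPL21,JW22}. The network cuts the disc into rigid pieces, which are then reassembled in the plane. The closest earlier work is the sparsification theorem of Pilipczuk, Pilipczuk, Sankowski, and van Leeuwen~\cite{PPSL18}. It finds polynomially many edges that contain an optimal Steiner tree for every set of terminals on the boundary of a disc. We follow its plan of recursing into discs of smaller perimeter, and \cref{lem:arches} is a counterpart of its mountain range theorem.

Their theorem does not apply here directly, and neither do the multicut-mimicking networks of Sheng and Xiao~\cite{SX26}. The cost of our network is not determined by its length, since two pieces can stay attached at a vertex for free even when one of them is flipped over. The network can also have cycles. We therefore prove three properties of a canonical optimal network, two of which hold only up to constant factors, and we give a sparsification that needs nothing else. All but constantly many branching nodes of the network turn out to lie in discs of smaller perimeter. Each remaining one is the center of three linearly diverging paths, and the absence of a $K_{3,3}$ minor leaves only polynomially many candidates for such centers.

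\subparagraph*{Organization}
\Cref{sec:prelim} fixes notation and introduces instances with rigid tiles. \Cref{sec:cut} reduces the input to a disc of polynomial perimeter. \Cref{sec:normal} proves the three properties, and \cref{sec:cover} uses them to find an irrelevant edge. \Cref{sec:wrap} assembles the kernel.

\section{Preliminaries}\label{sec:prelim}

\subparagraph*{Splittings}
Input graphs are simple, while auxiliary graphs may have parallel edges. A \emph{splitting} of $G$ is a graph $H$ obtained from $G$ by vertex splits. Its \emph{cost} is $|V(H)|-|V(G)|$. The splitting number does not increase under taking minors~\cite{NSTVWW22}. A split can be undone by adding a handle, so $G$ has Euler genus at most $2\spn(G)$.

\begin{theorem}[Kawarabayashi and Sidiropoulos~\cite{KS15}]\label{thm:genus}
There is a polynomial-time algorithm that, given $G$ and $g$, either correctly reports that the Euler genus of $G$ exceeds $g$, or embeds $G$ in a surface of Euler genus $g^{\Oh(1)}$.
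\end{theorem}

\subparagraph*{Plane graphs}
We refer to~\cite{MT01} for background. We write $|P|$ for the number of edges of a walk or graph $P$, and $P[x,y]$ for a subpath. For a cycle $W$ in a plane graph, $[W]$ is the subgraph drawn in the closed disc bounded by $W$.

Sums of walks and edge sets are taken modulo $2$. A closed walk, or a subgraph with even degrees, \emph{surrounds} a face if a curve from that face to the outer face crosses it an odd number of times. This parity is additive. A closed walk of length $\ell$ is a sum of cycles of total length at most $\ell$, and each face it surrounds is inside one of them.

A cycle $Z$ of a planar graph bounds a face in some planar embedding if and only if no two $Z$-bridges overlap. Whether two bridges overlap depends only on their attachments to $Z$.

\subparagraph*{Tiled instances}
A \emph{tiled instance} is a connected bipartite graph $R$ with at least one edge, cellularly embedded in a closed surface. Its nodes are black and white, and we reserve the word \emph{vertex} for black nodes. Its faces are \emph{tiles}. A corner of a tile at a vertex is a \emph{dart}. The \emph{incidence graph} has the tiles and vertices as nodes and the darts as edges. It is connected and embedded in the same surface, with one face for each white node.

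A \emph{solution} $H$ of $R$ partitions the darts at each vertex into nonempty classes, called \emph{copies}, and embeds the resulting graph on tiles and copies in the sphere. Around every tile, the darts must appear in their original cyclic order or its reverse. The \emph{cost} is the number of copies minus the number of vertices, and $\opt(R)$ is the minimum cost. A dart is \emph{pendant} if it forms a copy on its own.

The \emph{radial graph} $R$ of a cellularly embedded graph $G$ has a black node for each vertex, a white node for each face, and an edge for each corner. Its tiles are the edges of $G$ and have two darts each. Hence $\opt(R)=\spn(G)$.

\begin{observation}\label{obs:refine}
If a subgraph $N$ of $R$ is a tiled instance in the same surface, then every solution of $N$ can be refined to a solution of $R$ of the same cost. In particular, $\opt(R)\le\opt(N)$.
\end{observation}

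To refine a solution, replace each tile of $N$ by the part of the incidence graph of $R$ drawn in it, mirrored if necessary. Each vertex outside $N$ gets one copy.

\begin{observation}\label{obs:merge}
The cost of a solution with $c$ components can be lowered by $c-1$. In an optimal solution, no face is incident with two copies of one vertex.
\end{observation}

Indeed, a disconnected solution has copies of some vertex in different components. Two copies can be identified if they lie in different components or on a common face.

\subparagraph*{Discs}
A \emph{disc} of $R$ is a connected plane graph $K$ bounded by a cycle $\partial K$, together with a map to the surface that sends nodes, edges, and bounded faces to nodes, edges, and tiles of $R$. Only points of $\partial K$ may have the same image. We identify the interior of $K$ with its image. The \emph{perimeter} of $K$ is $|\partial K|$. The disc is \emph{$\mu$-reduced} if $[W]$ has at most $\mu$ edges for every cycle $W$ of $K$ with $|W|\le10$.

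\section{Cutting the graph into a disc}\label{sec:cut}

Joining two components by an edge does not change the splitting number, so we assume that $G$ is connected. Our reduction rules keep it connected and simple.

\subsection{Shrinking parts with a small boundary}

\begin{reduction}\label{rule:two}
Let $C$ be a connected vertex set whose neighborhood $S$ has one or two vertices. If $G[C\cup S]$ is planar after making $S$ a clique, then delete $C$ and make $S$ a clique.
\end{reduction}

The new graph is a minor of $G$. Conversely, $C$ can be drawn into any planar splitting of the new graph, next to a copy of the vertex in $S$ or along the edge on $S$. So the rule preserves $\spn$.

A \emph{boundaried graph} has an ordered list of boundary vertices. We write $G_0\oplus M$ for the graph obtained by identifying the boundaries of $G_0$ and $M$, and we put $F_M(G_0)=\spn(G_0\oplus M)$. Let $\mathcal M$ be the class of boundaried graphs $M$ such that $\spn(M)\le5$, the boundary is an independent set of at most five vertices, and the other vertices, called \emph{inner}, form a connected set adjacent to every boundary vertex.

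\begin{lemma}\label{lem:finite}
There is a constant $\mu_0$ such that, given $M\in\mathcal M$, one can find in polynomial time a graph $M'\in\mathcal M$ with at most $\mu_0$ inner vertices and $F_{M'}=F_M$.
\end{lemma}
\begin{proof}
Consider an optimal planar splitting $H$ of $G_0\oplus M$ that spends $s$ splits on inner vertices of $M$. Let $H_0$ be $H$ without the copies of these vertices. The disjoint union of $H_0$ and an optimal planar splitting of $M$ is a planar splitting that costs at most $10-s$ more than $H$. Hence $s\le10$, and the copies of inner vertices induce at most $11$ components.

Suppose one of these components is adjacent to $12$ copies of a boundary vertex. Contracting it shows that $H_0$ stays planar when these copies are identified. This saves $11$ splits in the splitting just constructed, contradicting optimality. So each boundary vertex has at most $121$ copies incident with edges of $M$.

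Call two boundaried graphs equivalent if the same graphs can be glued to them with a planar result. Planarity is definable in monadic second-order logic, so there are finitely many classes for each boundary size~\cite{Cou90}. Consider all splittings of $M$ with $s\le10$ and at most $121$ copies of each boundary vertex. Take these copies, in any order, as the new boundary. Record $s$, the origin of each boundary copy, and the equivalence class. If $M$ and $M'$ have the same set of records, we can exchange their parts in optimal splittings, so $F_M=F_{M'}$. Thus only finitely many functions $F$ arise from $\mathcal M$. Fix a representative for each.

For fixed $F$, the boundaried graphs $M$ with $F_M\le F$ pointwise form a class closed under rooted minors. Such a class has finitely many excluded rooted minors~\cite{RS10}, each of which can be tested in polynomial time~\cite{RS95}. These finitely many comparisons determine $F_M$.
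\end{proof}

\begin{reduction}\label{rule:five}
Let $C$ be a connected set of more than $\mu_0$ vertices with at most five neighbors. Let $M$ consist of the edges incident with $C$, with these neighbors as boundary. If $\spn(M)\le5$, replace $M$ by the graph from \cref{lem:finite}.
\end{reduction}

This rule preserves $\spn$ by definition. The test $\spn(M)\le5$ takes polynomial time~\cite{CH25}.

\subsection{Shortening long tubes}

Let $G$ be cellularly embedded. A \emph{tube} is a sequence of disjoint cycles $Z_1,\dots,Z_m$ such that $Z_1$ and $Z_m$ bound an annulus, in which all the cycles are non-contractible and appear in this order. Let $G[i,j]$ be the subgraph in the closed annulus between $Z_i$ and $Z_j$. An index $1<i<m$ is \emph{thick} if $G[i-1,i+1]$ has three disjoint paths from $Z_{i-1}$ to $Z_{i+1}$.

\begin{reduction}\label{rule:tube}
Consider a tube with $m=8k+9$ in which all indices $1<i<m$ are thick. Put $a=3k+4$ and $b=5k+6$. Let $\mathcal P$ be a maximum family of disjoint $(Z_a,Z_b)$-paths in $G[a,b]$. Delete an edge $e$ of $Z_{4k+5}$ that is on no path of $\mathcal P$.
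\end{reduction}

Such an edge exists because a union of disjoint paths contains no cycle.

\begin{lemma}[Safeness]
In Reduction Rule~\ref{rule:tube}, $\spn(G)\le k$ if and only if $\spn(G-e)\le k$.
\end{lemma}
\begin{proof}
Let $H$ be a planar splitting of $G-e$ of cost at most $k$. Choose $i<a-1$ and $j>b+1$ such that $G[i-1,i+1]$ and $G[j-1,j+1]$ contain no split vertex. Let $M=G[i,j]$, and let $X$ be the set of split vertices in $M$. Let $H_0$ be the part of $H$ formed by the edges of $Z_i\cup Z_j$ and those outside $M$. It contains at most $k-|X|$ splits.

We use the following fact, and its analogue for $Z_j$. Suppose a planar graph contains $G[i-1,i]$, and all its other edges meet this subgraph only in $Z_{i-1}$. Then the $Z_i$-bridges have the same attachments as in $G[i-1,i]$, so $Z_i$ bounds a face in some embedding. The same holds with $i+1$ in place of $i-1$. Two planar graphs that share only a cycle, which bounds a face in both, have a planar union.

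\proofsubparagraph*{Case 1: $M-e-X$ has a $(Z_i,Z_j)$-path.}
We claim that $H_0$ has no such path. Otherwise $H$ has a path from $Z_{i-1}$ to $Z_{i+1}$ that avoids the open annulus between them. Take the three paths that witness the thickness of $i$. The cycle $Z_i$ crosses each of the three sectors between them, so it joins their interiors pairwise. With $Z_{i-1}$ and $Z_{i+1}$ as two further branch sets, we get a $K_5$ minor in $H$, a contradiction.

Now glue $M$, without splits, to the component of $H_0$ containing $Z_j$, and glue the result to the component containing $Z_i$. With the other components of $H_0$, this is a planar splitting of $G$ of cost at most $k$.

\proofsubparagraph*{Case 2: $X$ separates $Z_i$ from $Z_j$ in $M-e$.}
We claim that $M$ has such a separator $X'$ with $|X'|\le|X|$, disjoint from $Z_i\cup Z_j$. If $|X|\ge|\mathcal P|$, apply Menger's theorem in $G[a,b]$. Otherwise $X$ misses a path of $\mathcal P$. It also misses one of the $k+1$ tube cycles of $G[a,b]$ on each side of $Z_{4k+5}$. A $(Z_i,Z_j)$-path through $e$ can be rerouted along these two cycles and this path, so $X'=X$ works.

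Splitting each vertex of $X'$ once separates $M$ into two plane graphs, one with $Z_i$ as a face boundary and one with $Z_j$. Glue them to $H_0$ one after the other. The total cost is at most $k$.

The converse holds because $G-e$ is a minor of $G$.
\end{proof}

The next lemma shows that a large distance in the radial graph makes this rule applicable.

\begin{lemma}\label{lem:radius}
Let $G$ be cellularly embedded with Euler genus $g$ and radial graph $R$, and let $v$ be a vertex. Suppose Reduction Rule~\ref{rule:five} does not apply. In polynomial time we can either apply Reduction Rule~\ref{rule:tube} or conclude that every node of $R$ has distance $\Oh((g+1)(k+1))$ from $v$.
\end{lemma}
\begin{proof}
Let $P$ be a shortest path in $R$ from $v$ to a farthest node. Let $E_i$ be the set of edges between distances $2i$ and $2i+1$ from $v$. A tile has length four, so its boundary meets at most one set $E_i$, and it does so an even number of times. Join the midpoints of these edges by disjoint arcs in each tile. We obtain disjoint simple closed curves. They are two-sided, since the ends closer to $v$ lie on one side. Let $\Gamma_i$ be the curve through the edge of $P$ in $E_i$. It crosses $P$ exactly once.

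Cut the surface along the curves $\Gamma_i$. Only the components containing the two ends of $P$ can be discs. So the Euler characteristics $\chi$ of the other components are non-positive and sum to at least $-g$. A component with $h\ge2$ boundary circles that is not an annulus has $-\chi\ge h/3$. Hence $\Gamma_i$ and $\Gamma_{i+1}$ bound an annular component for all but $\Oh(g)$ indices $i$. This gives a run of $\Omega(|P|/(g+1))-\Oh(1)$ consecutive annuli.

Sliding each crossing point of $\Gamma_i$ to the black end of its edge turns $\Gamma_i$ into a closed walk of $G$. The deformation stays in the tiles crossed by $\Gamma_i$, so it avoids the other curves. Inside the run, this walk contains a cycle that is non-contractible in the annulus between $\Gamma_{i-1}$ and $\Gamma_{i+1}$. Taking every second index gives a tube.

Suppose two indices $i<j$ of this tube are not thick and $j-i>\mu_0+4$. Menger's theorem gives a separator of size at most two at each of them. Delete both separators. The component containing the connected graph $G[i+2,j-2]$ has more than $\mu_0$ vertices and at most four neighbors, and its incident edges are drawn in an annulus. So Reduction Rule~\ref{rule:five} applies, a contradiction. Thus the indices that are not thick lie in an interval of constant length. Unless $|P|=\Oh((g+1)(k+1))$, Reduction Rule~\ref{rule:tube} applies on one side of this interval.
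\end{proof}

\begin{lemma}\label{lem:disc}
There is a constant $\mu$ and a polynomial-time algorithm that either solves $(G,k)$ or outputs a tiled instance $R$ and a $\mu$-reduced disc $K$ of perimeter $k^{\Oh(1)}$ whose image is all of $R$. In the second case, $\opt(R)\le k$ if and only if $\spn(G)\le k$.
\end{lemma}
\begin{proof}
Whenever $G$ is planar or $k=0$, we solve the instance. Apply Reduction Rules~\ref{rule:two} and~\ref{rule:five} exhaustively. Run \cref{thm:genus} with $2k$, and reject if it fails. Otherwise we may assume that the embedding is cellular, with Euler genus $g=k^{\Oh(1)}$. If \cref{lem:radius} deletes an edge, start again. Every rule decreases $(|V(G)|,|E(G)|)$ lexicographically, so the process takes polynomial time.

Let $R$ be the final radial graph. It has a breadth-first tree of depth $k^{\Oh(1)}$. The tree-cotree decomposition~\cite{Epp03} gives $g$ non-tree edges such that cutting along them and their tree paths to the root leaves a disc $K$. Its perimeter is $k^{\Oh(1)}$.

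Let $W$ be a cycle of $K$ with at most five black nodes. The tiles inside $W$ are edges of $G$. Consider a component $C$ induced by the vertices strictly inside $W$. If $C$ is adjacent to at most two black nodes of $W$, then Reduction Rule~\ref{rule:two} applies, also when they represent the same vertex of $G$. So every component is adjacent to at least three, and by planarity there are $\Oh(1)$ components. The drawing inside $W$ is a planar splitting, of cost at most four, of the edges incident with $C$. Hence $|C|\le\mu_0$ by Reduction Rule~\ref{rule:five}. Since $G$ is simple, there are $\Oh(1)$ tiles inside $W$.
\end{proof}

From now on $\mu$ is fixed, and we call $\mu$-reduced discs \emph{reduced}.

\section{Normalizing a solution inside a disc}\label{sec:normal}

Let $K$ be a reduced disc of a tiled instance $R$. Give the $i$-th edge of $K$ weight $1+2^{-i}$. Distinct edge sets then have distinct weights, and a set with fewer edges is lighter. A \emph{network} is a connected subgraph of $K$ containing $\partial K$. Its bounded faces are its \emph{pieces}.

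Together with the part of $R$ outside $K$, a network $N$ forms a tiled instance, which we also call $N$. The \emph{minimal network} is the lightest network $N$ with $\opt(N)=\opt(R)$. We will show that it has the following properties, for suitable absolute constants $\lambda,\lambda_1,\lambda_2,\dots$

\begin{definition}\label{def:tame}
A network $N$ is \emph{tame} if the following hold.
\begin{description}
\item[(T1)] The boundary $\partial A$ of each piece $A$ is the lightest cycle of $K$ that has $A$ inside.
\item[(T2)] For every cycle $W$ of $K$, at most $\lambda|W|$ edges of $N$ lie in $[W]$.
\item[(T3)] Let $W$ be a cycle of $K$ and $Q$ a possibly empty subpath of $W$. If each edge of $W$ outside $Q$ lies on one of $t$ pieces located outside $W$, then $|W|\le\lambda_t(|Q|+1)$.
\end{description}
\end{definition}

For the rest of this section, $N$ is the minimal network and $H$ is an optimal solution of $N$. It is connected by \cref{obs:merge}. By \cref{obs:refine}, no network has a cheaper solution. By minimality, no lighter network has a solution of the same cost.

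\subsection{The pieces of the minimal network}

\begin{lemma}\label{lem:T1}
The minimal network satisfies (T1).
\end{lemma}
\begin{proof}
Let $W$ be the lightest cycle that has $A$ inside. Let $N'$ be $N\cup W$ without everything strictly inside $W$. The boundary of $A$ contains a cycle that has $A$ inside. This cycle lies in $[W]$ and is at least as heavy as $W$. So either $N'=N$ and $\partial A=W$, or $N'$ is lighter than $N$. It therefore suffices to show $\opt(N')\le\opt(N)$.

Let $R'$ be $R$ without everything in the open face $A$, so that $A$ is a tile of $R'$. Refine $H$ to $R'$. Put $m=|W|/2$, and consider the incidence graph of the tiles of $R'$ inside $W$. We claim that it has $m$ paths from $A$ to the vertices of $W$ that share no vertices, although they may share tiles.

Otherwise, by Menger's theorem, a set $X$ of fewer than $m$ vertices meets all such paths. Take the union of the tiles reachable from $A$ without passing $X$. Every edge on its boundary has its black end in $X$. This boundary contains a cycle that has $A$ inside and has length at most $2|X|<|W|$, a contradiction.

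Direct the paths away from $A$. In each other tile, match the entering darts to the leaving darts without crossings, and discard any cycles that arise. The paths can now be drawn as curves that meet only at $A$. So their cyclic order at $A$ is the order of their ends on $W$.

Call a path \emph{intact} if none of its vertices strictly inside $W$ is split. Intact paths appear in the solution as well. They do not cross there either, because the solution respects the cyclic order at each tile. Delete all tiles inside $W$, and then all copies left without darts. Draw the tile bounded by $W$ at the position of $A$. Route its darts along the intact paths and make its other darts pendant. This is a solution of $N'$. Each new copy is paid for by a distinct split vertex that has disappeared.
\end{proof}

By (T1) all faces of $N$ are bounded by cycles. So $N$ has no cut node, and every interior edge lies on two distinct pieces. We mostly use (T1) in the following form.

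\begin{lemma}\label{lem:ear}
Let $A$ be a piece of a network satisfying (T1), and let $S$ be a subpath of $\partial A$. Let $Q$ be a walk with the same ends that avoids the open face $A$. If $S+Q$ does not surround $A$, then $Q$ is at least as heavy as $S$, and $|Q|\ge|S|$.
\end{lemma}
\begin{proof}
The sum $\partial A+S+Q$ surrounds $A$, so it contains a cycle that has $A$ inside. This cycle uses only edges of $Q$ and of $\partial A\setminus S$. It is neither lighter nor shorter than $\partial A$.
\end{proof}

Next we show that every face of the solution leaves the interior of the disc.

\begin{lemma}\label{lem:face}
Every face of $H$ is incident with a copy of a vertex that is not interior to $K$.
\end{lemma}
\begin{proof}
Suppose a face $\varphi$ is not. Then $H$ is not a tree, so the boundary of $\varphi$ contains a cycle $Z$. By \cref{obs:merge}, the copies on $Z$ belong to distinct vertices. Hence $Z$ is also a cycle in the incidence graph of $N$, where it bounds a disc $\Delta$ in the interior of $K$.

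Delete from $H$ all tiles and darts drawn strictly inside $\Delta$, and all copies left without darts. Since each edge of $Z$ borders $\varphi$, every remaining $Z$-bridge on the side of $\varphi$ is attached at a single node. If this node is a copy, move the bridge to the other side. If it is a tile, then the remaining darts of the tile off $Z$ form one interval between its two darts on $Z$. So they all lie on the side of $\varphi$, and we reflect them to the other side together with everything hanging from them.

Now $Z$ bounds an empty disc. Paste the contents of $\Delta$ into it, with no vertex strictly inside split, and attach darts at vertices of $Z$ to the copies on $Z$. A tile on $Z$ has its two intervals of darts on opposite sides of $Z$, each in the original order. We thus obtain a solution of no larger cost.

The disc $\Delta$ contains a white node. Let $e$ be an edge of $N$ at this node. The two darts next to $e$ now belong to the same copy, are consecutive there, and their two tiles are oriented as in $K$. So the two tiles can be merged along $e$. This gives a solution of $N-e$ of no larger cost, contradicting minimality.
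\end{proof}

For a set $Y$ of nodes of a network, call a piece \emph{open} if its boundary has nodes both in and outside $Y$, and \emph{closed} if all its boundary nodes are in $Y$. Suppose that $b$ edges of the network leave $Y$. Each lies on at most two pieces. So the boundaries of the open pieces have at most $b$ maximal arcs outside $Y$ in total, and there are at most $b$ open pieces.

\begin{lemma}\label{lem:attach}
Let $Y$ be a set of nodes of $N$ interior to $K$, and let $b$ edges of $N$ leave $Y$. Then the open pieces have at most $4b$ non-pendant darts at vertices of $Y$.
\end{lemma}
\begin{proof}
Every closed piece $D$ has at least two non-pendant darts. Otherwise we make all its darts pendant, at cost at most one, and delete an edge $e$ of $\partial D$. The dart of $D$ next to $e$ merges with that of the neighboring piece, which saves one copy. The other darts of $D$ become pendant darts of the merged piece. This contradicts minimality.

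Let $J$ be the subgraph of $H$ formed by the darts at vertices of $Y$. We may assume it is nonempty. By \cref{lem:face} and the connectivity of $H$, every face of $J$ contains a dart of an open piece at a vertex outside $Y$. The darts on one maximal arc outside $Y$ are consecutive, so they lie in one face. Hence $J$ has at most $b$ faces, and $|E(J)|-|V(J)|\le b$.

Remove the pendant darts and their copies from $J$. The sum of $\deg-2$ over the remaining nodes is at most $2b$. Only open pieces can have degree below two, and there are at most $b$ of them. So their degrees sum to at most $4b$.
\end{proof}

\subsection{Bounding the network inside a cycle}

\begin{lemma}\label{lem:T2}
The minimal network satisfies (T2).
\end{lemma}
\begin{proof}
Let $q=|W|$. If $W$ misses $N$, then $[W]$ contains no edge of $N$. Otherwise $N\cup W$ is a network. Let $M$ be its part in $[W]$, and let $\widehat H$ be the refinement of $H$ to $N\cup W$. Let $J$ be the subgraph of $\widehat H$ induced by the tiles inside $W$ and the unsplit vertices strictly inside $W$. Let $s$ be the number of splits at vertices strictly inside $W$.

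\proofsubparagraph*{Counting splits and faces.}
Delete from $\widehat H$ the tiles inside $W$ and the copies of vertices strictly inside $W$. Let $c$ components remain, counting isolated copies. Add the inside of $W$ as one tile with $q/2$ pendant darts. Discarding the isolated copies and applying \cref{obs:merge} saves $c$. Optimality gives $s+c\le q/2$.

No face of $J$ is a face of $\widehat H$. Indeed, refinement does not change the darts at vertices strictly inside $W$, and two such darts that are consecutive in a refined tile are consecutive in its piece. So such a face would be a face of $H$, contrary to \cref{lem:face}. Each face of $J$ therefore contains a copy of a split vertex strictly inside $W$, or one of the $c$ components. Thus $J$ has at most $2s+c\le q$ faces.

Let $X$ consist of the nodes of $W$, the split vertices inside $W$, and at most $q$ vertices that meet all cycles of $J$. Then $|X|\le3q$. Every white node of $M$ strictly inside $W$ has a neighbor in $X$, since the boundary of the corresponding face of the incidence graph contains a cycle. So $M$ has a spanning forest of depth at most two with root set $X$. It uses no edge of $W$, so it lies in $N$.

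\proofsubparagraph*{Counting edges.}
Contract the forest, and delete every loop that has no node inside. We get a connected plane multigraph on $X$ in which every bounded face has length at least two. A \emph{bundle} is a maximal sequence of edges in which consecutive edges bound a bounded face of length two. By Euler's formula there are $\Oh(q)$ bundles, and the other bounded faces have $\Oh(q)$ corners in total.

The part of $M$ between the first and last edge of a bundle is bounded by these two edges and at most eight forest edges. Since $K$ is reduced, it has $\Oh(1)$ edges. Similarly, there are $\Oh(1)$ edges inside each deleted loop.

It remains to count the outermost deleted loops at a corner of another face. These loops and some forest edges form a stretch $S$ of the boundary of a face of $M$. This face lies in a piece $A$, and $S$ is a subpath of $\partial A$. The ends of $S$ are joined by a forest path $Q$ of length at most four. The sum $S+Q$ is the sum of the fundamental cycles of the loops. These cycles lie in $N$ and have $A$ outside. So $|S|\le4$ by \cref{lem:ear}.

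Hence $M$ has $\Oh(q)$ edges outside the forest. Every non-root leaf of the forest is incident with one of them, so the forest has $\Oh(q)$ edges too.
\end{proof}

For (T3), we show that a long cycle bordered by few pieces is mostly cut. It then pays to detach its inside and glue it to one of these pieces.

\begin{lemma}\label{lem:T3}
The minimal network satisfies (T3).
\end{lemma}
\begin{proof}
Let $\ell=|W|$ and $q=|Q|$. Label each edge of $W$ outside $Q$ by its piece outside $W$. By planarity, no two labels alternate as $A,B,A,B$. So these edges form at most $2t$ paths with a constant label, which we call \emph{sides}. Inner nodes of sides are interior to $K$, and all their edges in $N$ lie in $[W]$.

Let $\varepsilon=1/(1000t^3)$. Run a breadth-first search in $N\cap[W]$ from the nodes of $Q$ and the ends of the sides. By (T2), for some integer $0\le\rho\le\varepsilon\ell$ at most $\lambda/\varepsilon$ edges join levels $\rho$ and $\rho+1$. Let $Y$ be the set of nodes of $N\cap[W]$ not reached within distance $\rho$. At most $\lambda/\varepsilon$ edges of $N$ leave $Y$, and no label is a closed piece.

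Consider two nodes of one side that are both within distance $\rho$ of $Q$, or both within distance $\rho$ of the same end of some side. They are joined by a walk in $[W]$ of length at most $2\rho+q$. By \cref{lem:ear}, their distance along the side is also at most $2\rho+q$. So each side has at most $(2t+2)(2\rho+q+1)$ nodes outside $Y$.

Call a vertex of $W$ \emph{free} if it is an inner node of a side and the dart of the label at this vertex is pendant. By \cref{lem:attach}, the number $a$ of other vertices of $W$ satisfies
\[
a\le q+1+2t(2t+2)(2\rho+q+1)+4\lambda/\varepsilon\le\frac{\ell}{50t}+\Oh_t(q+1).
\]

Let $S$ be a longest side and $A$ its label. Refine $H$ to $N\cup W$. Replace everything inside $W$ by one tile $D$ with pendant darts, and discard copies without darts. Make the darts of $A$ at the inner vertices of $S$ pendant. They are consecutive around $A$, so we can draw $D$ next to them and identify the copies of $A$ and $D$ at each of these vertices.

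The cost at each vertex of $W$ grows by at most one. At a free vertex it does not grow, since an old copy with darts only inside $W$ has disappeared. At a free vertex of $S$ it drops by at least one. By optimality, $S$ has at most $a$ free vertices. Hence $(\ell-q)/(4t)\le|S|/2\le2a$, and $\ell=\Oh_t(q+1)$.
\end{proof}

\section{Covering all tame networks}\label{sec:cover}

This section uses only \cref{def:tame}. We write $p$ for the perimeter of $K$ and $d$ for the unweighted distance in $K$. A \emph{geodesic} is the lightest path between its ends. It is unique, and it is a shortest path. A \emph{junction} of a network is an interior node of degree at least three. We identify a piece $A$ of a tame network with the subgraph $[\partial A]$ of $K$.

\subsection{The geometry of pieces}

\begin{lemma}\label{lem:convex}
In a tame network $N$ the following hold.
\begin{enumerate}
\item Each piece contains the geodesic between any two of its nodes. If two pieces meet, their intersection is a geodesic whose inner nodes have degree two in $N$.
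\item If $U$ is a connected union of $t$ pieces, then any $x,y\in U$ are joined in $U$ by a path of length at most $2\lambda_t\,d(x,y)$.
\item Each junction has three paths in $N$ to $\partial K$ that are disjoint apart from their start.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Suppose a subpath of a geodesic has its ends on $\partial A$ and otherwise lies outside $A$. With one of the two arcs of $\partial A$ it forms a cycle that has $A$ outside. This arc is lighter by \cref{lem:ear}, a contradiction. So the intersection of two pieces contains the geodesic between any two of its nodes. It is a proper connected subgraph of both boundary cycles, and the claim follows.

(2) By cutting a shortest path at its nodes in $U$, it suffices to replace a path $Q$ that meets $U$ only in its ends. Choose a path $P$ in $U$ with the same ends such that the cycle $W=P\cup Q$ has as few faces of $K$ inside as possible. No face inside $W$ that borders an edge of $P$ belongs to $U$, since we could reroute $P$ around it. So each edge of $P$ lies on the boundary of a piece of $U$ located outside $W$. By (T3), $|P|\le2\lambda_t|Q|$.

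(3) Otherwise two nodes $a,b$ separate the junction from $\partial K$. Let $Y$ be its component in $N-\{a,b\}$, together with the edges to $a$ and $b$. Since $N$ has no cut node, the outer boundary of $Y$ consists of two $(a,b)$-paths. Each is an arc of a piece located outside $Y$. By \cref{lem:ear}, each is at least as heavy as the other, so they coincide. Then $Y$ is a path and has no junction as an inner node.
\end{proof}

\subsection{Counting tripods}

We use the following pigeonhole lemma twice.

\begin{lemma}\label{lem:pin}
Consider $m$ objects, each of which has $s$ possibly empty paths of length at most $h$ in some graph. Call these paths its \emph{windows} $1,\dots,s$. Let $\mathcal C$ be a symmetric set of pairs of indices. Suppose that among any three objects there are two such that window $a$ of one meets window $b$ of the other, for some $(a,b)\in\mathcal C$.

If $m\ge4(8s^2)^s$, then there are $(a,b)\in\mathcal C$ and a connected union $T$ of at most four windows such that $T$ meets both windows $a$ and $b$ of at least $m/(8s^2)^s$ objects.
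\end{lemma}
\begin{proof}
We shrink the family in steps. Call an index $a$ \emph{pinned} if some window meets window $a$ of every remaining object. Suppose that $n\ge4$ objects remain. By Mantel's theorem, at least $n^2/4-n/2\ge n^2/8$ pairs of them meet as described. So one pair $(a,b)\in\mathcal C$ occurs for at least $n^2/(8s^2)$ ordered pairs of objects.

Window $a$ of some object therefore meets window $b$ of at least $n/(8s^2)$ objects. If $b$ is not pinned, keep only these objects, which pins $b$. Otherwise, if $a$ is not pinned, proceed symmetrically. Pinned indices stay pinned, so after at most $s$ steps we find a pair $(a,b)$ with both indices pinned. Let $T$ consist of the two pinning windows and of one pair of windows $a$ and $b$ of remaining objects that meet.
\end{proof}

For $\kappa\ge1$, a \emph{$\kappa$-tripod} consists of a \emph{center} and three walks $P_1,P_2,P_3$ of positive length starting there, called \emph{legs}, such that
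\[
d(P_\alpha(x),P_\beta(y))\ge(x+y)/\kappa\qquad\text{for all }\alpha\ne\beta\text{ and all positions }x,y.
\]
Here $P(x)$ is the node after $x$ steps. The last nodes of the legs are the \emph{feet}.

\begin{lemma}\label{lem:tripods}
In a planar graph, the $\kappa$-tripods with three given feet and legs of length at most $\ell$, where $\ell\ge2$, have at most $\ell^{\Oh_\kappa(1)}$ distinct centers.
\end{lemma}
\begin{proof}
Let $r=(r_1,r_2,r_3)$ be a triple from $\{1,2,4,\dots\}$. A family of $\kappa$-tripods with distinct centers is \emph{$r$-anchored} if there are nodes $z_1,z_2,z_3$ such that each leg $P_\alpha$ of each member has a position $x\in[r_\alpha,2r_\alpha)$ with $d(P_\alpha(x),z_\alpha)\le r_\alpha/(4\kappa)$. Let $f(r)$ be the largest size of such a family. The tripods in the lemma fall into $(1+\log_2\ell)^3$ classes by the lengths of their legs, and each class is anchored at the feet. So it suffices to bound $f(r)$ by a polynomial.

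Take an $r$-anchored family, and assume $r_1\le r_2\le r_3$. Cut each leg $P_\alpha$ at its position $x$ and extend it by a shortest path to $z_\alpha$. The extension has length at most $x/(4\kappa)$. By the triangle inequality we get $2\kappa$-tripods with common feet, in which leg $\alpha$ has length at most $3r_\alpha$.

Among any three of these tripods, two have legs with different indices that meet. Otherwise let $U_\alpha$ be the union of their three legs with index $\alpha$, each without its first node. The sets $U_\alpha$ are connected and pairwise disjoint, contain no center, and are adjacent to all three centers. This is a $K_{3,3}$ minor.

One of two meeting legs has index $1$ or $2$, and all centers are within distance $3r_1$ of $z_1$. So the meeting node is within distance $9r_2$ of both centers. Its position on both legs is thus at most $18\kappa r_2$. Partition the positions up to this bound on each leg into $\Oh(\kappa^2)$ intervals, each spanning at most $h=r_2/(64\kappa)$ steps. The corresponding subwalks are the windows. The proof of \cref{lem:pin} applies to walks without change.

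Unless the family has size $\Oh_\kappa(1)$, we obtain a connected graph $T$ with at most $4h$ edges and two distinct leg indices, such that $T$ meets both these legs in a constant fraction of the tripods. By the tripod inequality it meets them at positions at most $8\kappa h=r_2/8$. One of the two indices, say $\beta$, is $2$ or $3$. On this leg the position $x$ is at most $r_\beta/8$, so it lies on the original leg.

If $x=0$, the center is one of the $\Oh(r_\beta)$ nodes of $T$. Otherwise $x\in[\rho,2\rho)$, where $\rho=r_\beta/2^j$ for some $j\ge1$. The graph $T$ is covered by $\Oh_\kappa(2^j)$ balls of radius $\rho/(4\kappa)$. The original tripods that have the same $j$ and use the same ball are $r^{(j)}$-anchored, where $r^{(j)}$ is $r$ with $r_\beta$ replaced by $\rho$. For a constant $C=C(\kappa)$ we get
\[
f(r)\le C\Big(r_\beta+\sum_{j=1}^{\log_2r_\beta}2^jf(r^{(j)})\Big).
\]
Choose $c\ge1$ with $C\sum_{j\ge1}2^{j(1-c)}\le1/2$. By induction, $f(r)\le2C(r_1r_2r_3)^c$.
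\end{proof}

\subsection{Covering arches}

Fix constants $t$ and $\kappa\ge1$. A path $P$ is \emph{taut} if it is a concatenation of at most $t$ geodesics, has length at most $p/100$, and satisfies $|P[x,y]|\le\kappa\,d(x,y)$ for all its nodes $x,y$. Subpaths of taut paths are taut. All taut paths can be listed in polynomial time.

An \emph{arch} of a path $Q$ is a taut path that meets $Q$ exactly in its two ends. The subpath of $Q$ between these ends is its \emph{base}. A face is \emph{under} the arch if it is inside the cycle formed by the arch and its base.

\begin{lemma}\label{lem:arches}
There is a constant $C=C(t,\kappa)$ such that the following holds for $p\ge C$. Given a subpath $Q$ of $\partial K$ with $|Q|\le p/10$, we can compute in polynomial time a list of closed walks such that every face under an arch of $Q$ is surrounded by one of them. The list has levels $0\le i\le\log_2p$. Level $i$ has at most $C^{i+1}$ walks, each of length at most $\min(p/2,\,Cp/2^i)$.
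\end{lemma}
\begin{proof}
A \emph{pocket} $(Q,\Omega)$ is the closed region between two paths with the same ends that may touch, in the same order, but do not cross. It is a chain of discs and paths. Its arches are the arches of $Q$ contained in it. At level $i$ we process pockets with $|Q|\le\ell$, where $\ell=p/(10\cdot2^i)$. We start with $K$, where $\Omega$ is the rest of $\partial K$.

First shrink the pocket so that $\Omega$ is the outer boundary, opposite to $Q$, of the union of $Q$ and all its arches. Every node of $\Omega$ now lies on $Q$ or on an arch. Every arch has length at most $\min(\kappa\ell,p/100)$. Let $d'$ be the distance within the pocket.

\begin{claim}\label{claim:net}
A set of nodes of $\Omega$ with pairwise $d'$-distance greater than $\ell/2$ has size at most a constant $m=m(\kappa)$.
\end{claim}
\begin{claimproof}
Only $\Oh(1)$ of these nodes are within $d'$-distance $\ell/8$ of $Q$. Choose an arch through each other node. It has length at least $\ell/4$, so its base has length at least $\ell/(4\kappa)$. Hence some edge of $Q$ lies in the bases chosen for a $1/(4\kappa)$ fraction of the nodes. Keep only these nodes. Their arches lie in one disc of the pocket.

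Cut each chosen arch at its node into a left and a right half. If $u$ precedes $v$ on $\Omega$, then the right half for $u$ meets the left half for $v$, because their ends alternate on the boundary of the disc. Partition the nodes of each half into $\Oh(\kappa^2)$ windows of length at most $h=\ell/(24\kappa)$.

If sufficiently many nodes remain, \cref{lem:pin} gives a connected graph $T$ in the pocket, with at most $4h$ edges, that meets both halves for at least two nodes. By tautness, each of these nodes is within $4\kappa h$ steps of $T$ along its arch. So their $d'$-distance is at most $12\kappa h=\ell/2$, a contradiction.
\end{claimproof}

If $\ell<2$, then $\Omega$ has at most $m$ nodes. We list $Q+\Omega$ and stop.

Otherwise let $z_0$ be the first node of $\Omega$, and let $z_{j+1}$ be the last node of $\Omega$ with $d'(z_j,z_{j+1})\le\ell/2$. Nodes whose indices differ by at least two are more than $\ell/2$ apart. By \cref{claim:net}, we reach the end of $\Omega$ within $2m$ steps.

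Let $Q_j$ be a shortest $(z_j,z_{j+1})$-path in the pocket, and let $\Omega_j=\Omega[z_j,z_{j+1}]$. Let $T_j$ be a shortest $(z_0,z_j)$-path in the pocket, except that for the last index we take $Q$. We list the closed walks $T_j+Q_j+T_{j+1}$, and pass the pockets $(Q_j,\Omega_j)$ to the next level. Since $|T_j|\le\ell+\min(\kappa\ell,p/100)$, the stated bounds hold.

For correctness, note that
\[
Q+\Omega=\sum_j(T_j+Q_j+T_{j+1})+\sum_j(Q_j+\Omega_j).
\]
So a face under an arch $P$ is surrounded by a listed walk or lies in a pocket $(Q_j,\Omega_j)$. In the second case, $P$ separates the face from the exterior beyond $\Omega_j$. It can enter and leave this pocket only through $Q_j$. Hence the face is under a subpath of $P$ that is an arch of $(Q_j,\Omega_j)$, and the recursion covers it.
\end{proof}

\subsection{Finding an edge that no tame network uses}

A \emph{shortcut} is a path of length at most $p/100$ between two boundary nodes whose distance along $\partial K$ exceeds $p/50$. Given a list of cycles, a node or edge is \emph{covered} if it lies on $\partial K$ or in $[W]$ for a listed cycle $W$.

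\begin{lemma}\label{lem:few}
There are constants $t$ and $\kappa$ for which the following holds. Suppose $K$ has no shortcut. Suppose a list of cycles has the property that every face under an arch of a subpath of $\partial K$ of length at most $p/25$ is inside a listed cycle. Then every tame network has $\Oh(1)$ uncovered junctions.
\end{lemma}
\begin{proof}
Let $N$ be tame. By (T2) it has at most $\lambda p$ edges, so we may assume that $p$ is large. Consider the balls around one node in the metric of $N$, and let $b(r)$ edges leave the ball of radius $r$. We have $\sum_rb(r)\le\lambda p$. Since the harmonic series diverges, there is a constant $\delta>0$ such that some $r\in[\delta p,p/200]$ satisfies $r\cdot b(r)\le p/200$. Put $t=\lceil1/(200\delta)\rceil$, so that $b(r)\le t$, and put $\kappa=2\max(1,\lambda_1,\dots,\lambda_t)$.

As $N$ is connected, $\Oh(1)$ balls of radius $\delta p$ cover it. So it suffices to bound the uncovered junctions in one ball $Y$ of radius $r$ as above. There are at most $b(r)$ open pieces for $Y$. By \cref{lem:convex}(1), only $\Oh(1)$ nodes of degree at least three lie on two open pieces. Every other junction in $Y$ lies on a closed piece.

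A \emph{room} is a maximal set of closed pieces connected through shared edges. Let $W$ be the outer cycle of a room. Each edge of $W$ lies on $\partial K$ or on an open piece outside $W$.

\proofsubparagraph*{Rooms with no edge on $\partial K$.}
By (T3) and (T2), such a room contains $\Oh(1)$ edges of $N$. A single piece cannot border all of $W$ from outside. So $W$ has a node of degree at least three that lies on two open pieces. At most $t+1$ rooms meet at any node, since open pieces or the outer face separate them. Hence there are $\Oh(1)$ such rooms, with $\Oh(1)$ junctions in total.

\proofsubparagraph*{Rooms with an edge on $\partial K$.}
We show that these rooms are covered. Any two nodes of $W$ have distance at most $2r\le p/100$. As there is no shortcut, $W\cap\partial K$ lies in a subpath $I$ of $\partial K$ of length at most $p/25$. Choose $I$ minimal, so that its ends $x,y$ lie on $W$. One of the two $(x,y)$-paths of $W$, call it $P$, meets $\partial K$ only in its ends and has the room inside $P\cup I$.

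Let $U$ be the union of the open pieces along the outer side of $P$. Let $P'$ be the lightest $(x,y)$-path in $U$. By \cref{lem:convex}(1) it meets each piece of $U$ in a geodesic or not at all, so it consists of at most $t$ geodesics. By \cref{lem:convex}(2) it satisfies the distance condition for taut paths.

To bound its length, follow $P$ from $x$. Repeatedly jump, along a geodesic, to the last node of $P$ on the piece of $U$ containing the next edge. There are at most $b(r)$ jumps, each inside $U$ and of length at most $2r$. So $|P'|\le2r\cdot b(r)\le p/100$, and $P'$ is taut.

The closed walk $P+P'$ lies on the side of $P$ away from $I$, so it surrounds no face of the room. Hence $P'+I$ surrounds every face of the room. Cutting $P'$ at its nodes on $I$ shows that each such face is under an arch of $I$.
\end{proof}

\begin{lemma}\label{lem:mark}
Fix a constant $j$. Given a list of cycles of total length $p^{\Oh(1)}$, we can mark $p^{\Oh(1)}$ edges in polynomial time so that the following holds. In every tame network with at most $j$ uncovered junctions, every edge is covered or marked.
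\end{lemma}
\begin{proof}
Let $V_0$ be the set of nodes on $\partial K$ and on the listed cycles. Let $N$ be such a network and $v$ an uncovered junction. Take three paths from \cref{lem:convex}(3), each meeting $\partial K$ only at its end. Stop each of them at its first node in $V_0$ to obtain three legs. Their inner nodes are uncovered. By \cref{lem:convex}(1), each leg is a concatenation of at most $j+1$ geodesics. By (T2), it has length at most $\lambda p$.

We claim that the legs form a $\kappa'$-tripod for a constant $\kappa'=\kappa'(j)$. Let $x\ne y$ lie on two different legs, and let $P$ be the union of the two corresponding full paths. It cuts $K$ into two sides. On each side, $\Oh(j)$ pieces contain an edge of $P[x,y]$, and their union is connected. By \cref{lem:convex}(2), there are $(x,y)$-paths $P_1$ and $P_2$ of length $\Oh_j(d(x,y))$, one in each closed side.

Consider an edge of $P[x,y]$ that is not on $P_1$. Its incident face on the side of $P_1$ is surrounded by $P_1+P[x,y]$ but not by $P_2+P[x,y]$. So this face is surrounded by $P_1+P_2$. Applying (T2) to the cycles of $P_1+P_2$ gives $|P[x,y]|=\Oh_j(d(x,y))$, which proves the claim.

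The algorithm lists all $\kappa'$-tripods whose feet are in $V_0$ and whose legs have length at most $\lambda p$ and consist of at most $j+1$ geodesics. Let $V_1$ consist of $V_0$ and their centers. By \cref{lem:tripods}, $|V_1|=p^{\Oh(1)}$. Mark all geodesics of length at most $\lambda p$ between nodes of $V_1$.

Take an uncovered edge of $N$ and extend it in both directions until it reaches $V_1$. The inner nodes of the extension are uncovered and have degree two. So it lies in the intersection of two pieces, and by \cref{lem:convex}(1) it is a marked geodesic.
\end{proof}

\begin{lemma}\label{lem:step}
There is a constant $c$ and a polynomial-time algorithm that, given a disc $K$ of perimeter $p$ with more than $p^c$ edges, finds one of the following:
\begin{enumerate}
\item a cycle $W$ with $|W|<p$ such that $[W]$ has more than $|W|^c$ edges, or
\item an interior edge of $K$ that lies in no tame network.
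\end{enumerate}
\end{lemma}
\begin{proof}
We compute a list of cycles and $p^{\Oh(1)}$ marked edges such that every edge of every tame network is covered or marked. A closed walk is entered into the list by decomposing it into cycles.

If $K$ has a shortcut, list the two closed walks that it forms with the arcs of $\partial K$. Each has length at most $0.99p$. Their sum is $\partial K$, so everything is covered.

Suppose there is no shortcut. If $p$ is below a suitable constant, list nothing. A tame network then has $\Oh(1)$ junctions by (T2). Otherwise choose $\Oh(1)$ subpaths of $\partial K$ of length at most $p/10$ such that each subpath of length at most $p/25$ is contained in one of them. Apply \cref{lem:arches} to each, with the constants of \cref{lem:few}. A face under an arch of a subpath of $Q$ is also under an arch of $Q$, as we see by cutting the arch at its nodes on $Q$. So \cref{lem:few} applies. In both cases we obtain the marks from \cref{lem:mark}.

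For an absolute constant $C$, the listed cycles satisfy
\[
\sum_W\Big(\frac{|W|}{p}\Big)^c\le2\cdot0.99^c+\sum_{i\ge0}C^{i+1}\min\big(1/2,\;C2^{-i}\big)^c.
\]
The right side tends to zero as $c$ grows. Neither the list nor the marks depend on $c$, and $p\ge2$. So we can choose $c$ such that the right side is at most $1/2$ and there are at most $p^c/2$ marked or boundary edges.

If some listed cycle is as in the first outcome, return it. Otherwise at most $p^c$ edges are covered or marked, and we return any other edge.
\end{proof}

\section{Wrapping up}\label{sec:wrap}

We combine the previous two sections to shrink a disc by one edge at a time.

\begin{lemma}\label{lem:shrink}
Let $K$ be a reduced disc of perimeter $p$ in a tiled instance $R$. In polynomial time we can compute a network $N$ of $K$ with at most $p^c$ edges and $\opt(N)=\opt(R)$.
\end{lemma}
\begin{proof}
Suppose $K$ has more than $p^c$ edges. Apply \cref{lem:step}. As long as it returns a cycle $W$, continue with the disc $[W]$, which is reduced and has smaller perimeter. We end with a reduced disc $K'$ and an interior edge $e$ that lies in no tame network of $K'$.

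The minimal network $N'$ of $K'$ is tame by \cref{lem:T1,lem:T2,lem:T3}, so it avoids $e$. Let $R'$ be the component of $R-e$ containing $\partial K'$. It is a connected supergraph of the tiled instance $N'$, so it is cellularly embedded. By \cref{obs:refine},
\[
\opt(R)\le\opt(R')\le\opt(N')=\opt(R).
\]
Replace $R$ by $R'$. What remains of $K$ is a reduced disc with the same boundary and fewer edges. Repeat until at most $p^c$ edges remain.
\end{proof}

\begin{thmstar}[\ref{thm:main}, restated]
There is a deterministic polynomial-time algorithm that, given an instance $(G,k)$ of \SN{}, outputs an equivalent instance whose size and parameter are $k^{\Oh(1)}$.
\end{thmstar}
\begin{proof}
Run \cref{lem:disc}. If it solves the instance, output a fixed instance with the same answer. Otherwise apply \cref{lem:shrink} to the disc it returns. We obtain a tiled instance $N$ with $k^{\Oh(1)}$ edges such that $\opt(N)\le k$ if and only if $\spn(G)\le k$.

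Deciding whether $\opt(N)\le k$ is in $\mathsf{NP}$, since the partition into copies and a planar rotation system form a certificate. \SN{} is NP-complete~\cite{FFM01}. So a polynomial-time reduction turns $(N,k)$ into an equivalent instance of \SN{} of size $k^{\Oh(1)}$. We may cap its parameter at twice its number of edges, because this many splits always suffice.
\end{proof}

\section{Conclusion}

We have shown that \SN{} has a polynomial kernel. The exponent from our proof is far too large for practical use, mainly because of the repeated pigeonhole argument in \cref{lem:pin}. Is there a kernel of small degree with explicit reduction rules?

Our output is not a minor of the input. So it gives no bound on the minor-minimal graphs with splitting number greater than $k$, and we ask whether these have size $k^{\Oh(1)}$.

Finally, \cref{sec:cover} does not refer to vertex splitting. It applies to any problem whose optimal solutions in a disc can be described by tame networks. A natural next case is splitting a graph so that it embeds in a fixed surface.

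\end{document}
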